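\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sL}{\mathcal L^\alpha}
\newcommand{\sH}{\mathcal H}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the Dini criterion for\\ boundary decay of stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sL$ be a symmetric stable operator of order $\alpha\in(0,2)$ on $\R^d$, $d\ge2$, with kernel comparable to that of the fractional Laplacian. Cho and Song proved that nonnegative harmonic functions and the Dirichlet heat kernel of $\sL$ decay like ${\rm dist}(x,D^c)^{\alpha/2}$ in every $C^{1,\ell}$ open set $D$ if and only if the modulus $\ell$ is Dini. We give a short proof of this theorem and of its quantitative versions, keeping the estimates for harmonic functions uniform as $\alpha\to2$. Both directions come from one estimate: if $g$ is $\eps$-small in $C^2$, then $(x_d+g(x))_+^{\alpha/2}$ is within a factor $1+O(\eps)$ of a harmonic function. The proof uses no boundary Harnack principle, no regularized distance, no Green function or Poisson kernel bounds, and no heat kernel factorization.
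\end{abstract}

\section{Introduction and Main Results}

\subsection{Motivation}

Fix $d\ge2$, $\alpha_0\in(0,2)$ and $A_0>1$. Let $\alpha\in[\alpha_0,2)$ and write $s:=\alpha/2$. We study the operator
\begin{equation*}
\sL u(x)=p.v.\int_{\R^d}\big(u(x+z)-u(x)\big)K(z)\,dz,\qquad K(z):=(2-\alpha)\frac{\nu(z/|z|)}{|z|^{d+\alpha}},
\end{equation*}
where $\nu:\mathbb S^{d-1}\to[A_0^{-1},A_0]$ is even and Borel. It generates a symmetric $\alpha$-stable process $(X_t,\P_x)$. For an open set $D$, put $\delta_D(x):={\rm dist}(x,D^c)$ and
\[
\tau_D:=\inf\{t\ge0:X_t\notin D\},\qquad H_Df(x):=\E_xf(X_{\tau_D}).
\]
Let $p^D(t,x,y)$ be the transition density of $X$ killed at time $\tau_D$. A Borel function $h:\R^d\to[0,\infty)$ is \emph{harmonic} in $D$ if $h=H_Uh$ for all open $U\Subset D$. For $Q\in\partial D$ and $R>0$, let $\sH(Q,R)$ be the class of nonnegative functions that are harmonic in $D\cap B(Q,R)$ and vanish continuously on $B(Q,R)\setminus D$.

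For the fractional Laplacian in a bounded $C^{1,1}$ open set, such functions decay like $\delta_D^{s}$. This follows from the boundary Harnack principle \cite{Bog97} and the Green function estimates of \cite{CS98,Kul97}. The heat kernel has the same decay \cite{CKS10}. We adopt the terminology of \cite{ChoSong} for these two phenomena.

\begin{defn}
(i) \emph{Standard decay for harmonic functions} holds in $D$ if for each $Q\in\partial D$ there are $R_0,C>0$ such that, whenever $R\le R_0$ and $h\in\sH(Q,R)$,
\begin{equation}\label{e:standard}
\frac{h(x)}{\delta_D(x)^s}\le C\frac{h(y)}{\delta_D(y)^s}\quad\text{for all }x,y\in D\cap B(Q,R/2).
\end{equation}
(ii) \emph{Standard decay for the heat kernel} holds in $D$ if for all $t>0$, $y\in D$ and $Q\in\partial D$,
\[
0<\liminf_{D\ni x\to Q}\frac{p^D(t,x,y)}{\delta_D(x)^s}\le\limsup_{D\ni x\to Q}\frac{p^D(t,x,y)}{\delta_D(x)^s}<\infty .
\]
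\end{defn}

The bounds in (ii) are automatically uniform on bounded parts of $\partial D$. This is how the limit $x\to\partial D$ of \cite{ChoSong} has to be read, since even in a half-space the quotient tends to $0$ at infinity.

Cho and Song \cite{ChoSong} showed that $C^{1,\rm Dini}$ is the optimal regularity for both properties. For second order equations, see \cite{Saf08,AN16,TL24} and the references there, and for slit domains see \cite{DHMT26}. The proof in \cite{ChoSong} has four substantial ingredients. These are barriers built from a regularized distance, a boundary Harnack principle that is uniform as $\alpha\to2$, uniform lower bounds for Green functions and Poisson kernels, and a factorization theorem for $p^D$ from earlier work.

Two other papers treat the sufficiency of Dini conditions. Grube \cite{Gru24} obtained $C^s$ regularity and a Hopf lemma in $C^{1,\rm Dini}$ sets, also from barriers built on a regularized distance. Grube and Ros-Oton \cite{GR26} compare the solution with shifted half-space solutions on a sequence of shrinking balls. Their method is simpler and covers far more operators, but it needs the stronger condition $\int_0^1\ell(r)^s\,dr/r<\infty$, and its constants depend on $s$. Neither paper proves necessity.

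The purpose of this paper is to prove all the main results of \cite{ChoSong} without any of the four ingredients above. The only deep result we quote is the interior Harnack inequality, which is also used in \cite{ChoSong}.

\subsection{Main Results}

\begin{defn}
(i) A \emph{modulus} is a nondecreasing function $\ell:(0,\infty)\to(0,\infty)$ with $\ell(0+)=0$ and $\ell(r)/r\le C\ell(t)/t$ for $0<t\le r$. A modulus given only on $(0,1]$ is extended by the value $\ell(1)$. We call $\ell$ \emph{Dini} if $\int_0^1\ell(r)\,dr/r<\infty$. We call it \emph{regular} if $\ell\in C^{1,1}_{\rm loc}(0,\infty)$ and $r\ell'(r)+r^2|\ell''(r)|\le C\ell(r)$ for a.e.\ $r$.

(ii) An open set $D$ is $C^{1,\ell}$ with characteristics $(\ell,R_0,\Lambda)$, where $R_0\in(0,1]$, if each $Q\in\partial D$ is the origin of an orthonormal coordinate system ${\rm CS}_Q$ in which
\[
D\cap B(Q,R_0)=\{(\wt y,y_d)\in B(0,R_0):y_d>\Gamma_Q(\wt y)\}.
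\]
Here $\Gamma_Q\in C^1(\R^{d-1})$, $\Gamma_Q(0)=0$, $\nabla\Gamma_Q(0)=0$ and $|\nabla\Gamma_Q(\wt x)-\nabla\Gamma_Q(\wt y)|\le\Lambda\ell(|\wt x-\wt y|)$. If $\ell$ is Dini, $D$ is called $C^{1,\rm Dini}$.
\end{defn}

Given such a set, we fix a positive $\sigma_0\le(2+2\Lambda\ell(R_0))^{-1}$ and count it among the characteristics. For $R\le R_0$, we let $Q_R$ be any point with $|Q_R-Q|\le R/2$ and $\delta_D(Q_R)\ge\sigma_0R$. One choice is $(R/2)\be_d$ in ${\rm CS}_Q$.

The four theorems below contain Theorem 1.8, Corollary 1.9 and Theorems 1.10--1.12 and 1.14 of \cite{ChoSong}. The first is proved there under the extra assumption that $\ell(r)/r^\theta$ is almost decreasing for some $\theta<\alpha_0/2$, which we do not need.

\begin{thm}\label{t:general}
Let $D$ be a $C^{1,\ell}$ open set. There are $\lambda,C>0$, depending only on $d,\alpha_0,A_0$ and the characteristics of $D$, such that for all $Q\in\partial D$, $R\in(0,R_0]$, $h\in\sH(Q,R)$ and $x\in D\cap B(Q,R/2)$,
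\[
C^{-1}\frac{h(Q_R)}{R^s}\exp\bigg(-\lambda\int_{\delta_D(x)}^R\frac{\ell(t)}{t}dt\bigg)\le\frac{h(x)}{\delta_D(x)^s}\le C\frac{h(Q_R)}{R^s}\exp\bigg(\lambda\int_{\delta_D(x)}^R\frac{\ell(t)}{t}dt\bigg).
\]
\end{thm}

\begin{thm}\label{t:Dini}
Both standard decay properties hold in every $C^{1,\rm Dini}$ open set. The constant in \eqref{e:standard} depends only on $d,\alpha_0,A_0$ and the characteristics.
\end{thm}

The exponential factors in Theorem \ref{t:general} do occur. For a modulus $\ell$, let $\Gamma_\ell(t):=t\ell(t)$ for $t>0$ and $\Gamma_\ell(t):=0$ for $t\le0$, and set
\[
D_{\ell}:=\{x\in\R^d:x_d>\Gamma_\ell(x_1)\},\qquad D_{-\ell}:=\{x\in\R^d:x_d>-\Gamma_\ell(x_1)\}.
\]

\begin{thm}\label{t:special}
Let $\ell$ be a regular modulus. There are $\lambda'=\lambda'(d,\alpha_0,A_0)>0$ and $C=C(d,\alpha_0,A_0,\ell)$ such that the following hold for $R\in(0,1]$ and $r\in(0,R/2]$.

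\noindent{\rm(i)} If $D=D_\ell$ and $h\in\sH(0,R)$, then
\[
h(r\be_d)\le C\,h(R\be_d/2)\Big(\frac rR\Big)^s\exp\bigg(-\lambda'\int_r^R\frac{\ell(t)}tdt\bigg).
\]
{\rm(ii)} If $D=D_{-\ell}$ and $h\in\sH(0,R)$, then
\[
h(r\be_d)\ge C^{-1}h(R\be_d/2)\Big(\frac rR\Big)^s\exp\bigg(\lambda'\int_r^R\frac{\ell(t)}tdt\bigg).
\]
\end{thm}

\begin{thm}\label{t:counter}
If the modulus $\ell$ is not Dini, then there is a $C^{1,\ell}$ open set in which both standard decay properties fail.
\end{thm}

The idea is the following. Let $\phi(x):=(x_d)_+^s$ be the half-space solution. Moving the boundary by $\eps$ changes $\phi$ by $\eps^s$ in $L^\infty$, but only by $O(\eps)$ in $L^1_{\rm loc}$. From this we deduce that a smooth bump of height $\eps$ on the boundary can be added or removed at the cost of a factor $1+O(\eps)$. For Theorem \ref{t:general} we use the induction of \cite{GR26}, which is attributed there to Ladyzhenskaya and Ural'tseva in the local case, and we pass from one shifted half-space to the next through such a bump. This makes the loss at each scale linear in $\ell$. For Theorem \ref{t:special} we place the bump away from the origin, where the same estimate shows that it has an effect of at least $c\eps$. The scales are then summed by a first order differential inequality.

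Section \ref{s:prelim} collects standard facts, and Section \ref{s:barrier} proves the estimate for bumps. Theorems \ref{t:general} and \ref{t:Dini} are proved in Section \ref{s:general}, and Theorems \ref{t:special} and \ref{t:counter} in Section \ref{s:special}.

\smallskip
\noindent\textbf{Notation.} We write $B_r:=B(0,r)$ and $B_r^+:=B_r\cap\{x_d>0\}$. We fix $\beta\in C_c^\infty(B_2)$ with $0\le\beta\le1$ and $\beta=1$ on $B_1$. A constant is \emph{universal} if it depends only on $d,\alpha_0,A_0$. The letters $c,C$ denote positive constants with the dependence allowed in the statement being proved. For $f\ge0$, put
\[
T_r(f):=(2-\alpha)\,r^s\int_{|y|\ge r}\frac{f(y)}{|y|^{d+\alpha}}\,dy .
\]
Our class of operators is invariant under rigid motions and dilations. To use a statement \emph{at scale $\rho$} means to apply it to the functions $\rho^{-s}f(\rho\,\cdot)$. This fixes $\phi$ and replaces $T_r$ by $T_{\rho r}$.

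\section{Preliminary results}\label{s:prelim}

\subsection{Standard facts about $\sL$}

We use the following known facts. In them, $U$ is a bounded open set, so that $\sup_x\E_x\tau_U<\infty$.

\smallskip
\noindent\emph{Harnack inequality} (\cite[Theorems 11.1 and 12.1]{CS09}). If $h\ge0$ is harmonic in $B(x,2r)$, then it is continuous there, and $\sup_{B(x,r)}h\le C\inf_{B(x,r)}h$ with $C$ universal.

\smallskip
\noindent\emph{Half-space solution} (\cite[Lemma 2.6.2]{FR24}). If $\xi$ is affine, then $\sL(\xi_+^s)=0$ in $\{\xi>0\}$.

\smallskip
\noindent\emph{Ikeda--Watanabe formula} (\cite{IW62}). If $f\ge0$ vanishes on $\ol U$, $x\in U$ and $0<t\le\infty$, then
\begin{equation}\label{e:IW}
\E_x[f(X_{\tau_U});\tau_U\le t]=\E_x\int_0^{\tau_U\wedge t}\int_{\R^d}f(y)K(y-X_r)\,dy\,dr .
\end{equation}

\noindent\emph{Dynkin's formula.} If $u\in C(\R^d)$ is $C^2$ near $\ol U$ and $|u(x)|\le C(1+|x|)^s$, then
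\begin{equation}\label{e:Dynkin}
H_Uu(x)=u(x)+\E_x\int_0^{\tau_U}\sL u(X_t)\,dt .
\end{equation}

\noindent\emph{Killed densities} (as in \cite[Theorem 2.4]{CZ95}). The kernel $p^D$ is symmetric, continuous on $(0,\infty)\times D\times D$ and at most $Ct^{-d/\alpha}$. It has the semigroup property, and $p^D(t,y,y)>0$ for $y\in D$.

\smallskip
A function $h$ is \emph{regular harmonic} in $U$ if $h=H_Uh$. By the strong Markov property, $H_VH_U=H_U$ for $V\subset U$, so $h$ is then regular harmonic in every open subset of $U$.

\begin{lemma}\label{l:exhaust}
Let $U$ be bounded and open, and let $V_n:=\{\delta_U>1/n\}$. If $f\ge0$ is Borel and $f|_{\ol U}$ is continuous, then $H_{V_n}f\to H_Uf$ pointwise. In particular, each $h\in\sH(Q,R)$ is regular harmonic in $D\cap B(Q,R')$ for all $R'<R$.
\end{lemma}
\begin{proof}
By quasi-left continuity, $\tau_{V_n}\uparrow\tau_U$ and $X_{\tau_{V_n}}\to X_{\tau_U}$ almost surely. Use monotone convergence on the increasing events $\{\tau_{V_n}=\tau_U\}$. On their complements $X_{\tau_{V_n}}\in U$, so bounded convergence applies.
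\end{proof}

\subsection{Harnack chains and the sets $D_{\pm\ell}$}

\begin{lemma}\label{l:chain}
In the setting of Theorem \ref{t:general}, use the coordinates ${\rm CS}_Q$ and dilate so that $R=1$. There are $\gamma\ge d$ and $C$, with the same dependence as in that theorem, such that
\begin{gather}
C^{-1}\delta_D(x)^{\gamma}h(Q_R)\le h(x)\le C\delta_D(x)^{-\gamma}h(Q_R)\quad\text{for }x\in D\cap B_{3/4},\label{e:chain}\\
(2-\alpha)\int_{\R^d}\frac{h(y)}{(1+|y|)^{d+\alpha}}\,dy\le Ch(Q_R).\label{e:tail}
\end{gather}
\end{lemma}
\begin{proof}
The set $F:=\ol D\cap\ol B_{3/4}$ is connected. Otherwise, split it into two disjoint nonempty compact sets, and let $P$ be a point nearest to $Q=0$ in the one not containing $Q$. Near $P$, the set $\ol D$ misses $B_{|P|}$. So $P\in\partial D$, and the inner normal at $P$ is $P/|P|$. In ${\rm CS}_P$ we then have $Q=-|P|\be_d\notin\ol D$, which is absurd.

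As $\Gamma_Q$ is Lipschitz on the unit ball, $B(x+t\be_d,c(t+\delta_D(x)))\subset D\cap B_1$ for $x\in F$ and $0\le t\le1/8$. Hence the connected set $F+\be_d/8$ is covered by a bounded number of balls on which the Harnack inequality applies. Moreover, each $x\in F\cap D$, including $Q_R$, is joined to $x+\be_d/8$ by a chain of at most $C\log(2/\delta_D(x))$ such balls. This gives \eqref{e:chain}.

We have $|\sL\beta|\le C\int(1\wedge|z|^2)K(z)dz\le C$, so \eqref{e:Dynkin} gives $\E_0\tau_{B_2}\ge c$. By scaling, $\E_{Q_R}\tau_B\ge c$ for $B:=B(Q_R,\sigma_0/2)$. Since $h(Q_R)=H_Bh(Q_R)$, formula \eqref{e:IW} bounds the part of the integral \eqref{e:tail} outside $\ol B$. The Harnack inequality bounds the rest.
\end{proof}

The next elementary lemma follows \cite[Section 2.2]{ChoSong}.

\begin{lemma}\label{l:sets}
{\rm(i)} If $\ell$ is a regular modulus, then $D_\ell$ and $D_{-\ell}$ are $C^{1,\ell}$ open sets.

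\noindent{\rm(ii)} For every modulus $\ell$ there is a regular modulus $\ol\ell$ with $c\ell\le\ol\ell\le\ell$.
\end{lemma}
\begin{proof}
(i) We have $|\Gamma_\ell'(t)|+t|\Gamma_\ell''(t)|\le C\ell(t)$ for a.e.\ $t>0$. Let $a<b$ and $b>0$. Then $|\Gamma_\ell'(b)-\Gamma_\ell'(a)|$ is at most $C\ell(b)$ if $a\le b/2$, and at most $C(b-a)\ell(b)/b$ otherwise. In both cases it is at most $C\ell(b-a)$. So the unit normal has modulus of continuity $C\ell$, and rotations in the $(x_1,x_d)$-plane give the required charts on balls of a small fixed radius.

(ii) Let $\ell_1(r):=r^{-1}\int_0^r\ell$ and $\ol\ell(r):=r^{-1}\int_0^r\ell_1$. Both are nondecreasing, and $\ell(r/4)/4\le\ol\ell(r)\le\ell_1(r)\le\ell(r)$. Finally, $r\ol\ell{}'=\ell_1-\ol\ell$ and $r^2\ol\ell{}''=\ell-3\ell_1+2\ol\ell$ a.e.
\end{proof}

\section{A barrier at a single scale}\label{s:barrier}

Write $\|g\|:=\sup_{\R^d}(|g|+|\nabla g|+|D^2g|)$. This section proves the following estimate.

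\begin{prop}\label{p:bump}
There are universal $\eps_0\in(0,1/4]$ and $C$ with the following property. Let $g\in C^2(\R^d)$ with $\|g\|\le\eps_0$, let $u(x):=(x_d+g(x))_+^s$, and let $U\subset B_2\cap\{u>0\}$ be open. Then, in $U$,
\begin{align}
|H_Uu-u|&\le C\|g\|\,u,\label{e:bump}\\
H_Uf&\le C\,T_4(f)\,u\quad\text{for all Borel $f\ge0$ vanishing on $B_4\setminus U$}.\label{e:far}
\end{align}
In particular, $\phi$ is regular harmonic in $B_2^+$.
\end{prop}

\begin{remark}
Estimating $\sL u$ by subtracting a tangent half-space solution is a standard device; see \cite{RS17,Gru24,ChoSong}. So is the use of such estimates to control exit times; see \cite{BGR15}. The computation is short here because $g$ is smooth and does not have to fit the boundary of $D$.
\end{remark}

\begin{lemma}\label{l:L1}
Let $\xi$ be affine with $|\nabla\xi|\ge1/2$, let $\psi$ be Borel, and let $B$ be a ball of radius $r$. Then, with $C$ universal,
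\[
\int_B|\psi_+^s-\xi_+^s|\le Cr^{d-1+s}\sup_B|\psi-\xi| .
\]
\end{lemma}
\begin{proof}
For real $a$ and $b\ne0$ we have $|a_+^s-b_+^s|\le|a-b|\,|b|^{s-1}$. Indeed, by homogeneity it suffices to take $b=\pm1$, where this is clear. On each chord of $B$ parallel to $\nabla\xi$, the integral of $|\xi|^{s-1}$ is at most $2\int_{-r}^r|t|^{s-1}dt=4r^s/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bump}]
Let $\psi(y):=y_d+g(y)$. Fix $x\in U$, and let $\xi$ be the affine function tangent to $\psi$ at $x$. Then $\sL(\xi_+^s)(x)=0$, and $|\psi-\xi|\le2\|g\|(r^2\wedge r)$ on $B(x,r)$. Lemma \ref{l:L1} on the balls $B(x,2^j)$, $j\in\mathbb Z$, gives
\begin{equation}\label{e:Lu}
|\sL u(x)|\le\int|\psi_+^s-\xi_+^s|(x+z)K(z)\,dz\le C\|g\|(2-\alpha)\Big(\sum_{j\le0}2^{(1-s)j}+\sum_{j>0}2^{-sj}\Big)\le C\|g\|,
\end{equation}
because $2-\alpha=2(1-s)$.

Next let $v:=1-e^{-u}$ and $G(t):=e^{-t}-1+t\ge0$. Then $0\le v\le u$ and
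\[
\sL v(x)=e^{-u(x)}\Big(\sL u(x)-\int G\big(u(x+z)-u(x)\big)K(z)\,dz\Big).
\]
For $z$ in the cone $\mathcal C:=\{z\in B_1:z_d>|z|/2\}$ we have $\psi(x)+|z|/4\le\psi(x+z)\le4$. Hence $u(x+z)-u(x)\ge s|z|/16$ on $\mathcal C$, and the last integral is at least $c\int_{\mathcal C}|z|^2K(z)dz\ge c$. By \eqref{e:Lu}, $\sL v\le-c$ in $U$ if $\eps_0$ is small. Applying \eqref{e:Dynkin} to $v$ on the sets $V_n$ of Lemma \ref{l:exhaust} and letting $n\to\infty$, we get
\begin{equation}\label{e:exit}
\E_x\tau_U\le Cv(x)\le Cu(x).
\end{equation}
Now \eqref{e:bump} follows from \eqref{e:Dynkin} for $u$ on $V_n$, \eqref{e:Lu}, \eqref{e:exit} and Lemma \ref{l:exhaust}. The bound \eqref{e:far} follows from \eqref{e:IW} and \eqref{e:exit}, since $|y-z|\ge|y|/2$ for $z\in U$ and $|y|\ge4$.
\end{proof}

\section{Proofs of Theorems \ref{t:general} and \ref{t:Dini}}\label{s:general}

We start with an estimate at a single boundary point.

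\begin{prop}\label{p:point}
There are universal $\eta\in(0,1/16]$, $\lambda_0$ and $C$ with the following property. Let $\omega:[0,1]\to[0,\eta]$ be nondecreasing, and put $I(t):=\int_t^1\omega(r)\,dr/r$. Let $h\ge0$ be regular harmonic in an open set $U\subset B_1$, and let $0<t<1$.

\noindent{\rm(i)} If $U\subset\{x_d>-|x|\omega(|x|)\}$ and $h=0$ on $B_1\setminus U$, then
\[
h(t\be_d)\le C\,t^se^{\lambda_0I(t)}\Big(\sup_{B_1}h+T_1(h)\Big).
\]
{\rm(ii)} If $U\supset B_1\cap\{x_d>|x|\omega(|x|)\}$, then
\[
h(t\be_d)\ge C^{-1}t^se^{-\lambda_0I(t)}\inf_{B_1\cap\{x_d>2\eta\}}h .
\]
\end{prop}
\begin{proof}
In each part we may assume that the last factor equals $1$. Let $\eta:=4^{-2N}$, where the universal integer $N\ge2$ will be taken large. For $k\ge0$, set
\[
r_k:=4^{-k},\qquad b_k:=\begin{cases}2\eta,&k\le N,\\2r_k\,\omega(2r_k),&k>N,\end{cases}\qquad
\theta_k:=4^{-sk}+\sum_{j=0}^k4^{-s(k-j)}\frac{b_j}{r_j}.
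\]
The sequence $b_k$ is nonincreasing, and $b_k/r_k\le2\cdot4^{-N}$. So $\sup_{k\ge N}\theta_k$ is as small as we like if $N$ is large. Summing geometric series and using the monotonicity of $\omega$, we also get
\begin{equation}\label{e:sum}
\sum_{k<n}\theta_k\le C+C\sum_{k<n}\frac{b_k}{r_k}\le C+CI(r_n).
\end{equation}
We claim that, in cases (i) and (ii) respectively,
\begin{equation}\label{e:induct}
h\le M_k(x_d+b_k)_+^s\quad\text{on }B_{r_k},\qquad\qquad h\ge m_k(x_d-b_k)_+^s\quad\text{on }B_{r_k}.
\end{equation}
Here $M_k:=1/\eta$ and $m_k:=1$ for $k\le N$, while for $k\ge N$,
\[
M_{k+1}:=(1+c_1\theta_k)M_k,\qquad m_{k+1}:=(1-c_1\theta_k)m_k .
\]
The universal constant $c_1$ found below does not depend on $N$, so we can require $c_1\theta_k\le1/2$ for $k\ge N$. The claim proves the proposition. Indeed, if $r_{n+1}\le t<r_n$, then $b_n\le t/2$, and \eqref{e:sum} bounds both $M_n$ and $1/m_n$ by $Ce^{\lambda_0I(t)}$.

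For $k\le N$, the claim holds by our normalization. Suppose it holds for all $k\le n$, where $n\ge N$. Let $r:=r_{n+1}$, so that $4r=r_n$, and define
\[
g(x):=b_n-(b_n-b_{n+1})\beta(x/r).
\]
Then $g=b_{n+1}$ on $B_r$, $g=b_n$ off $B_{2r}$, and $g(x)\ge b_{n+1}\ge|x|\omega(|x|)$ on $B_{2r}$. Moreover, $\|r^{-1}g(r\,\cdot)\|\le Cb_n/r_n\le C\theta_n$, which is at most $\eps_0$ if $N$ is large.

\smallskip
(i) Let $u:=(x_d+g)_+^s$, $V:=U\cap B_{2r}$ and $f:=(h-M_nu)_+$. Then $V\subset\{u>0\}$, and $f=0$ on $B_{4r}\setminus V$ by \eqref{e:induct} for $k=n$. Proposition \ref{p:bump} at scale $r$ gives
\[
h=H_Vh\le M_nH_Vu+H_Vf\le\big((1+C\theta_n)M_n+CT_{r_n}(f)\big)u\quad\text{in }V.
\]
For $k<n$, we have $f\le M_n|(x_d+b_k)_+^s-(x_d+b_n)_+^s|$ on $B_{r_k}\setminus B_{r_{k+1}}$, since $M_k\le M_n$. By Lemma \ref{l:L1}, this annulus contributes at most $CM_n4^{-s(n-k)}b_k/r_k$ to $T_{r_n}(f)$. The complement of $B_1$ contributes at most $r_n^sT_1(h)\le4^{-sn}M_n$. Hence $T_{r_n}(f)\le C\theta_nM_n$. As $h=0$ on $B_r\setminus V$, this proves \eqref{e:induct} for $k=n+1$.

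\smallskip
(ii) Let $u:=(x_d-g)_+^s$, $V:=B_{2r}\cap\{u>0\}$ and $f:=(m_nu-h)_+$. Then $V\subset U$ and $f=0$ on $B_{4r}\setminus V$, so
\[
h=H_Vh\ge m_nH_Vu-H_Vf\ge\big((1-C\theta_n)m_n-CT_{r_n}(f)\big)u\quad\text{in }V.
\]
For $k<n$, we have $f\le m_n|(x_d-b_k)_+^s-(x_d-b_n)_+^s|$ on $B_{r_k}\setminus B_{r_{k+1}}$, since $m_k\ge m_n$. Off $B_1$ we have $f\le m_n|x|^s$. As before, $T_{r_n}(f)\le C\theta_nm_n$, and \eqref{e:induct} follows for $k=n+1$.
\end{proof}

\begin{cor}\label{c:flat}
Let $h\ge0$ be regular harmonic in an open set $U\subset B_1^+$. The following hold on $B_{1/4}$ with universal constants.

\noindent{\rm(i)} If $h=0$ on $B_1\setminus U$, then $h\le C(\sup_{B_1}h+T_1(h))\phi$.

\noindent{\rm(ii)} If $U=B_1^+$, then $h\ge c\,h(\be_d/2)\phi$.
\end{cor}
\begin{proof}
For $x=(\wt x,x_d)\in B_{1/4}^+$, apply Proposition \ref{p:point} with $\omega=0$ in $B((\wt x,0),1/2)\subset B_{3/4}$. In (ii), bound the infimum from below by the Harnack inequality.
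\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
We move and dilate so that $B(Q,R)$ becomes $B_1$. The charts of the dilated set, still called $D$, satisfy $|\Gamma_P(\wt y)|\le|\wt y|\,\omega(|\wt y|)$ with $\omega(t):=\Lambda\ell(Rt)$. By \eqref{e:chain} we may assume that $h(Q_R)=1$. Fix $\rho_0\in(0,1/16]$ with $\Lambda\ell(2\rho_0)\le\min\{\eta/2,\alpha_0/(4\lambda_0)\}$. For points with $\delta_D(x)\ge\rho_0$, the theorem follows from \eqref{e:chain}.

Let $x\in D$ and $\rho$ satisfy $\delta:=\delta_D(x)<\rho\le\rho_0$ and $B(x,2\rho)\subset B_{3/4}$. If $P\in\partial D$ is nearest to $x$, then $x=\delta\be_d$ in ${\rm CS}_P$. By Lemma \ref{l:exhaust}, Proposition \ref{p:point} applies in $B(P,\rho)$, with the function $\omega(\rho\,\cdot)$.

First take $x\in B_{1/2}$ and $\rho=\rho_0$. The points of $B(P,\rho_0)$ with $y_d>2\eta\rho_0$ in ${\rm CS}_P$ have $\delta_D(y)\ge\eta\rho_0$, so $h\ge c$ at these points by \eqref{e:chain}. Part (ii) of the proposition now gives the lower bound, with $\lambda=\lambda_0\Lambda$.

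For general $x$ and $\rho$ as above, part (i) and \eqref{e:tail} give
\begin{equation}\label{e:upper}
h(x)\le C\Big(\sup_{B(x,2\rho)}h+\rho^{-d}\Big)\Big(\frac\delta\rho\Big)^s\exp\bigg(\lambda_0\int_\delta^\rho\frac{\omega(t)}tdt\bigg)\le C\Big(\sup_{B(x,2\rho)}h+\rho^{-d}\Big)\Big(\frac\delta\rho\Big)^{\alpha_0/4}.
\end{equation}
The first inequality with $\rho=\rho_0$ is the desired upper bound, provided that
\begin{equation}\label{e:Carleson}
\sup_{B_{5/8}}h\le C.
\end{equation}
This is Carleson's estimate. As in \cite{CFMS81}, it comes from combining decay near the boundary with \eqref{e:chain}. Let $q(x):=3/4-|x|$ and $S:=\sup_{B_{3/4}}q^\gamma h$, which is finite because $h$ is continuous in $B_1$. For $x\in D\cap B_{3/4}$ take $\rho:=\rho_0q(x)$, so that $q\ge q(x)/2$ on $B(x,2\rho)$. If $\delta_D(x)<\kappa\rho$, then \eqref{e:upper} gives
\[
q(x)^\gamma h(x)\le C\kappa^{\alpha_0/4}(2^\gamma S+\rho_0^{-d})\le S/2+1
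\]
for a suitably small constant $\kappa\in(0,1)$. If $\delta_D(x)\ge\kappa\rho$, then $q(x)^\gamma h(x)\le C(\kappa\rho_0)^{-\gamma}$ by \eqref{e:chain}. Thus $S\le S/2+C$, which proves \eqref{e:Carleson}.
\end{proof}

For the heat kernel, $t$ and $y$ are fixed, so a crude form of the exit time arguments of \cite{CKS10,BGR10} is enough. In the next lemma the constants may depend on everything except $x$.

\begin{lemma}\label{l:heat}
Let $D$ be a $C^{1,\ell}$ open set, $t>0$, $y\in D$ and $Q\in\partial D$. Put $R:=R_0\wedge(\delta_D(y)/3)$ and $U:=D\cap B(Q,R)$. There are $h_1,h_2\in\sH(Q,R)$, positive in $U$, such that
\[
c\,h_2(x)\le p^D(t,x,y)\le C\,h_1(x)\quad\text{for }x\in U.
\]
\end{lemma}
\begin{proof}
Let $h_j(x):=\P_x(|X_{\tau_U}-Q|\ge jR)$ for $j=1,2$. These functions are bounded, regular harmonic in $U$, and zero on $B(Q,R)\setminus D$. They vanish continuously there by Proposition \ref{p:point}(i), applied at nearest boundary points as in \eqref{e:upper}. By \eqref{e:IW}, $h_2(x)$ is comparable to $\E_x\tau_U>0$ in $U$. The semigroup property and Markov's inequality give
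\[
p^D(t,x,y)\le C\,\P_x(\tau_D>t/2)\le C\big(\P_x(\tau_U>t/2)+\P_x(X_{\tau_U}\in D)\big)\le Ch_1(x).
\]

By continuity and compactness, there is a ball $W\subset B(y,R)$ centered at $y$ such that $p^D(t',z,y)\ge c$ for $z\in W$ and $t/2\le t'\le t$. The strong Markov property and \eqref{e:IW} give
\[
p^D(t,x,y)\ge\E_x\big[p^D(t-\tau_U,X_{\tau_U},y);\ \tau_U\le t/2,\ X_{\tau_U}\in W\big]\ge c\,\E_x[\tau_U\wedge(t/2)].
\]
Finally, $\E_x\tau_U\le\E_x[\tau_U\wedge(t/2)]+\P_x(\tau_U>t/2)\sup_z\E_z\tau_U\le C\,\E_x[\tau_U\wedge(t/2)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Dini}]
The integrals in Theorem \ref{t:general} are at most $\int_0^1\ell(t)\,dt/t<\infty$, so \eqref{e:standard} holds. For the heat kernel, apply \eqref{e:standard} to the functions $h_1$ and $h_2$ of Lemma \ref{l:heat}.
\end{proof}

\section{Proofs of Theorems \ref{t:special} and \ref{t:counter}}\label{s:special}

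We need two lemmas. The first says that a bump of height $\eps$ is felt near the origin to first order in $\eps$. Let $\zeta(x):=\beta(8x-12\be_1)$. It equals $1$ on $B(\frac32\be_1,\frac18)$ and is supported in $B_2\cap\{x_1>1\}$. For $\eps\in\R$, put
\[
u_\eps:=(x_d+\eps\zeta)_+^s,\qquad U_\eps:=B_2\cap\{u_\eps>0\},\qquad w_\eps:=H_{U_\eps}u_\eps .
\]
Thus $w_\eps\ge0$ is regular harmonic in $U_\eps$, vanishes on $B_2\setminus U_\eps$, and equals $\phi$ off $B_2$.

\begin{lemma}\label{l:gain}
There are universal $c_0>0$ and $\eps_1\in(0,\eps_0/\|\zeta\|]$ such that
\[
(w_\eps-\phi)/\eps\ge c_0\phi\quad\text{on }B_{1/4}\quad\text{whenever }0<|\eps|\le\eps_1 .
\]
\end{lemma}
\begin{proof}
The function $v:=(w_\eps-\phi)/\eps$ is regular harmonic in $W:=U_\eps\cap B_2^+$. Off $U_\eps$, we have $v=(u_\eps-\phi)/\eps\ge0$. The set $U_\eps\setminus B_2^+$ is empty unless $\eps>0$, and then $v=w_\eps/\eps\ge0$ on it. Hence $v=H_Wv\ge0$ everywhere.

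Let $z:=\frac32\be_1+a\be_d$ with $0<a<1/8$, and let $|\eps|\le\eps_1:=\min\{a/2,\eps_0/\|\zeta\|\}$. By \eqref{e:bump}, with $c_1$ universal and independent of $a$,
\[
v(z)\ge\frac{(a+\eps)^s-a^s}{\eps}-c_1(a+\eps)^s\ge(2a)^s\Big(\frac s{2a}-c_1\Big).
\]
Fix $a$ with $\alpha_0/(4a)\ge c_1+1$. Then $v(z)\ge2a$. Since $W\supset B_2\cap\{x_d>a/2\}$, the Harnack inequality gives $v(\be_d/2)\ge c$. Since $W\supset B_1^+$, Corollary \ref{c:flat}(ii) completes the proof.
\end{proof}

The second lemma sums these gains over all scales. Let $M:(0,\infty)\to[0,\infty)$ be monotone and bounded at infinity, and define
\[
\Theta(r):=s\,r^s\int_r^\infty|M(t)-M(r)|\frac{dt}{t^{1+s}} .
\]
By monotonicity and by polar coordinates, respectively,
\begin{equation}\label{e:Theta}
|M(16r)-M(r)|\le16\,\Theta(r),\qquad T_{16r}\big(|M(|\cdot|)-M(r)|\,\phi\big)\le C\,\Theta(r),
\end{equation}
with $C$ universal. Set $r_*:=1/128$.

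\begin{lemma}\label{l:ode}
Let $\omega:(0,r_*)\to[0,1]$ be Borel, and suppose that
\begin{equation}\label{e:key}
\omega(r)M(16r)\le C_0\Theta(r)\quad\text{for }0<r<r_* .
\end{equation}
Put $\lambda':=\alpha_0/(2C_0+34)$ and $J(r):=\int_r^{r_*}\omega(t)\,dt/t$. Then, for $0<r<r_*$,
\begin{align*}
M(r)&\le e^{-\lambda'J(r)}\sup M&&\text{if $M$ is nondecreasing},\\
M(r)&\ge e^{\lambda'J(r)}(1-16^{-s})M(1/8)&&\text{if $M$ is nonincreasing}.
\end{align*}
\end{lemma}
\begin{proof}
The average $\ol M(r):=s\,r^s\int_r^\infty M(t)t^{-1-s}dt$ is locally Lipschitz. It satisfies $|\ol M-M|=\Theta$ and $r\ol M{}'=s(\ol M-M)$ a.e. By \eqref{e:Theta} and \eqref{e:key}, $\omega\ol M\le(C_0+17)\Theta$ on $(0,r_*)$. If $M$ is nondecreasing, then $M\le\ol M\le\sup M$ and $r\ol M{}'=s\Theta\ge\lambda'\omega\ol M$. If $M$ is nonincreasing, then $M\ge\ol M$, $\ol M(r_*)\ge(1-16^{-s})M(1/8)$ and $r\ol M{}'=-s\Theta\le-\lambda'\omega\ol M$. In both cases, integrate from $r$ to $r_*$.
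\end{proof}

\subsection{Proof of Theorem \ref{t:special}}

By Lemma \ref{l:sets}(i), $D$ is a $C^{1,\ell}$ open set, and we may take its radius $R_0$ so small that $\ell(R_0)\le\eps_1$. We have $B(r\be_d,cr)\subset D$ for $r\le1$. So, for each fixed $a>0$, the Harnack inequality shows that $h(r\be_d)$ is comparable to $h(R\be_d/2)$ for $aR\le r\le R/2$. It therefore suffices to treat $R\le R_0$, $r<r_*R$ and $h(R\be_d/2)=1$.

We dilate so that $B(0,R)$ becomes $B_1$. Then $D$ becomes $D_{\omega}$ or $D_{-\omega}$, with $\omega(t):=\ell(Rt)$. The function $h$ is continuous in $B_1$ and regular harmonic in $D\cap B_{1/2}$. Since $\zeta(x/4r)=0$ unless $x_1>4r$, we have
\begin{equation}\label{e:fit}
4r\,\omega(r)\,\zeta(x/4r)\le\Gamma_\omega(x_1)\quad\text{for all }x\in\R^d,\ r>0.
\end{equation}
In each case we verify \eqref{e:key} with a universal $C_0$ for a suitable $M$. Note that $J(r)$ differs from $\int_r^1\omega(t)\,dt/t$ by at most $\log128$.

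\begin{proof}[Proof of {\rm(i)}]
By \eqref{e:tail}, \eqref{e:Carleson} and Corollary \ref{c:flat}(i) at scale $1/2$, there is $c_1$ such that $T_{1/8}(h)\le c_1$ and $h\le c_1\phi$ on $B_{1/8}$. Define the nondecreasing function
\[
M(r):=\sup_{B_r^+}h/\phi\quad\text{for }r\le1/8,\qquad M(r):=2c_1\quad\text{for }r>1/8 .
\]
Fix $r<r_*$. Let $\eps:=-\omega(r)$, $w:=(4r)^sw_\eps(\cdot/4r)$ and $V:=D\cap B_{8r}$. By \eqref{e:fit}, $V\subset4rU_\eps$, so $w$ is regular harmonic in $V$. The function $f:=(h-M(16r)w)_+$ vanishes on $B_{16r}\setminus V$. Lemma \ref{l:gain} and \eqref{e:far} with $g=0$, both at scale $4r$, give
\[
h\le M(16r)w+H_Vf\le\big((1-c_0\omega(r))M(16r)+CT_{16r}(f)\big)\phi\quad\text{on }B_r^+ .
\]
For $16r\le|y|<1/8$ we have $f(y)\le(M(|y|)-M(r))\phi(y)$. The region $|y|\ge1/8$ contributes at most $(128r)^sc_1$ to $T_{16r}(f)$, while $\Theta(r)\ge(8r)^sc_1$ by the definition of $M$. So \eqref{e:Theta} gives $T_{16r}(f)\le C\Theta(r)$ with $C$ universal, and
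\[
c_0\,\omega(r)M(16r)\le M(16r)-M(r)+C\Theta(r)\le C\Theta(r).
\]
Since $h(r\be_d)\le r^sM(r)$, Lemma \ref{l:ode} proves (i).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Define the nonincreasing function
\[
M(r):=\inf_{B_r^+}h/\phi\quad\text{for }r\le1/8,\qquad M(r):=0\quad\text{for }r>1/8 .
\]
Corollary \ref{c:flat}(ii) at scale $1/2$ and the Harnack inequality give $M(1/8)\ge c$. Fix $r<r_*$. Let $\eps:=\omega(r)$, $w:=(4r)^sw_\eps(\cdot/4r)$ and $V:=4rU_\eps$. By \eqref{e:fit}, $V\subset D\cap B_{8r}$, so $h$ is regular harmonic in $V$. The function $f:=(M(16r)w-h)_+$ vanishes on $B_{16r}\setminus V$, and $f(y)\le(M(r)-M(|y|))\phi(y)$ for $|y|\ge16r$. We use Lemma \ref{l:gain} and \eqref{e:far} with $g=\eps\zeta$, both at scale $4r$, noting that $u_\eps=\phi$ on $B_1$. Together with \eqref{e:Theta}, they give
\[
h\ge M(16r)w-H_Vf\ge\big((1+c_0\omega(r))M(16r)-C\Theta(r)\big)\phi\quad\text{on }B_r^+ .
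\]
Hence $c_0\,\omega(r)M(16r)\le M(r)-M(16r)+C\Theta(r)\le C\Theta(r)$, with $C$ universal. Since $h(r\be_d)\ge r^sM(r)$, Lemma \ref{l:ode} proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

Let $\ol\ell$ be given by Lemma \ref{l:sets}(ii). It is not Dini, and $D:=D_{-\ol\ell}$ is a $C^{1,\ell}$ open set. Fix $t>0$ and $y\in D$, and take $h_2$ from Lemma \ref{l:heat} with $Q=0$. Since $\delta_D(r\be_d)\le r$, Theorem \ref{t:special}(ii) gives
\[
\frac{p^D(t,r\be_d,y)}{\delta_D(r\be_d)^s}\ge c\,\frac{h_2(r\be_d)}{\delta_D(r\be_d)^s}\longrightarrow\infty\quad\text{as }r\downarrow0 .
\]
So both standard decay properties fail at the origin. \qed

\end{document}
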